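\documentclass[12pt,tightenlines,eqsecnum,nofootinbib,amsmath,amssymb,aps,prd]{revtex4}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\scri{\mathcal{I}^{+}}
\def\cP{\mathcal{P}}
\def\cD{\mathcal{D}}
\def\cM{\mathcal{M}}
\def\Lie{\mathcal{L}}
\def\dv{\mathrm{div}\,}
\def\ve{\varepsilon}
\def\qed{\hfill$\Box$\medskip}

\begin{document}

\title{Gravitational Waves \& a Positive Cosmological Constant:\\
From Negative Energy to a Unique Bondi Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

We establish two facts about radiation in full general relativity with
$\Lambda>0$: i) even when no radiation enters through the past
cosmological horizon, gravitational waves can carry arbitrarily
negative energy across $\scri$; and, ii) exactly one continuous mass
function on Kerr-de Sitter end states obeys a mass loss law and has
the usual value in the absence of rotation. Both follow from a global
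existence theorem for the region beyond the cosmological horizons. Two
distinct Kerr-de Sitter solutions with horizon areas between
$4\pi/\Lambda$ and $12\pi/\Lambda$, however far apart, are joined by a
vacuum space-time with smooth $\scri$ and no incoming radiation if and
only if the area increases.

\end{abstract}
\maketitle

\section{Introduction}
\label{s1}

At the end of his survey of the half century between GR3 and GR20,
Ashtekar \cite{aa} drew attention to a gap in the classical theory.
When $\Lambda=0$, we know from Bondi, Sachs and Penrose that
gravitational waves carry positive energy, so that an isolated system
can only lose mass. For $\Lambda>0$ there was no such statement. Nor
was there a boundary condition expressing the absence of incoming
radiation.

Much has been learned since. Ashtekar, Bonga and Kesavan
\cite{abk1,abk3} found that linearized waves on de Sitter space-time
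can carry energy of either sign across the space-like $\scri$. But
they traced negative contributions to waves entering through the past
cosmological horizon, and showed that the energy is positive when
there are none. Later linear calculations agree \cite{bbp,ds}.
Ashtekar and Bahrami \cite{ab} carried the boundary condition over to
the full theory, by requiring the past horizon to be non-expanding.
Kolanowski and Lewandowski \cite{kl} analyzed charges and balance laws
at $\scri$, and noted that the normalization of the energy of a
rotating system is not fixed. On the mathematical side, Fournodavlos
and Schlue \cite{fs} and Hintz and Vasy \cite{hv} proved that the
expanding region of Kerr-de Sitter space-time is stable. Their
solutions can approach different, nearby members of the family at the
two ends of $\scri$. However, their data are given on a space-like
surface, and do not exclude incoming radiation.

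One would naturally expect the positivity of the linear theory to
persist in the full theory, once the condition of \cite{ab} is
imposed. We will show that it does not, and determine what replaces
it. The area of the cosmological horizon has long been known to
increase \cite{gh,mkni}. We will prove that this is the \emph{only}
restriction on how the mass and angular momentum seen at $\scri$ can
change. Our solutions are exact, smooth and global to the future, and
their end states need not be close to one another. As in the
Bondi-Sachs analysis, we study the exterior field and do not model the
source.

Several ideas come from earlier work. The physical mechanism is
superradiance, familiar for test fields in Kerr-de Sitter space-time
\cite{tm}, combined with Christodoulou's nearly reversible
transformations \cite{dc}. Oscillating shear has been used to transfer
mass and angular momentum along null hypersurfaces, for $\Lambda=0$,
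by Czimek and Rodnianski \cite{cr}, Kehle and Unger \cite{ku} and
Czimek \cite{cz}. Varying the Kerr parameters to remove a cokernel
goes back to Corvino and Schoen \cite{cs}. Our global argument rests
on the red-shift at the cosmological horizon, used by Schlue
\cite{schlue} for linear waves, and on Friedrich's conformal field
equations \cite{hf}. What is new is the classification of global
radiating solutions, and what it implies about energy.

The discussion is divided into four parts: the statement of the
results, the construction of one pulse of radiation on the horizon,
the evolution from the horizon to $\scri$, and the assembly of many
pulses. We set $G=c=1$ and $\ell^2=3/\Lambda$.

\section{Isolated Systems and their Energy}
\label{s2}

\subsection{End states}
\label{s2.1}

Consider the Kerr-de Sitter solution with parameters $m>0$ and $a$,
and set $\Xi=1+a^2/\ell^2$. Its cosmological horizon lies at the
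largest root $r_c$ of $\Delta=(r^2+a^2)(1-r^2/\ell^2)-2mr$. The
standard energy and angular momentum (see e.g. \cite{abk1}) and the
horizon area are
\be E=\frac{m}{\Xi^2},\qquad J=aE,\qquad
A=4\pi R^2,\quad R^2=\frac{r_c^2+a^2}{\Xi}. \ee
The equation $\Delta(r_c)=0$ reads $Er_c=MR$, where
\be \label{M} M=\frac{R}{2}\Big(1-\frac{R^2}{\ell^2}\Big) \ee
is the mass of the Schwarzschild-de Sitter solution with the same
horizon area. Eliminating $r_c$, one obtains the analog of
Christodoulou's formula (cf. \cite{cck}),
\be \label{E} E^2=M^2+J^2\Big(\frac{1}{R^2}-\frac{1}{\ell^2}\Big). \ee

We will label end states by points $b=(A,J)$ of the strip
\be \cP=\{\,4\pi/\Lambda<A<12\pi/\Lambda,\ \ J\in\mathbb{R}\,\}. \ee
Given $b\in\cP$, Eq. (\ref{E}) determines $E>0$, and then $a=J/E$,
$m=E\Xi^2$ and $r_c=MR/E<\ell$, all smoothly. This $r_c$ is the
largest root of $\Delta$ and is simple. Indeed,
\[ (\Delta/r)'=1-\frac{a^2}{\ell^2}-\frac{3r^2}{\ell^2}-\frac{a^2}{r^2} \]
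is negative for $r\ge\ell$. For $r_c\le r\le\ell$, the bound
$R^2>\ell^2/3$ gives $3r^2>\ell^2-2a^2$, whence
$(\Delta/r)'<a^2/\ell^2-a^2/r^2\le0$. The strip contains all
non-extremal Schwarzschild-de Sitter black holes and their slowly
rotating neighbors. For large $|J|$ it describes the exteriors of
over-spinning systems. The labels $(A,\pm J)$ give isometric solutions.

\subsection{Transitions}
\label{s2.2}

The region that is relevant to the flux across $\scri$ is bounded in
the past by two null hypersurfaces $H^\pm\cong[0,\infty)\times S^2$,
which meet in a sphere. Radiation from the source enters it through
the future horizon $H^+$. Any other radiation would have to enter
through the past horizon $H^-$. In the terminology of \cite{ab}, $H^+$
is the local $\scri$, and $H^-$ is the future half of the relevant
$\mathcal{I}^-$.

Let $V\in[0,\infty)$ be an affine parameter on $H^+$. Denote by $q(V)$
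the metric of its cross-sections, by $dA$ their area form, and by
$\omega(V)$ the rotation 1-form of $\partial_V$. Set
$\chi=\frac12\partial_Vq$, with trace $\theta$ and trace-free part
$\sigma$. The vacuum constraints are the Raychaudhuri and Damour
equations (see e.g. \cite{gj}),
\be \label{con} \partial_V\theta=-|\chi|^2,\qquad
\partial_V(\omega\otimes dA)=-(\dv\chi-d\theta)\otimes dA . \ee
If we write $q=\Psi^2\hat q$, with the area form of $\hat q$
independent of $V$, the first becomes
\be \label{ray} \partial_V^2\Psi=-\tfrac12|\sigma|^2\,\Psi . \ee
Since $|\sigma|^2$ depends only on $\hat q$, the conformal class of
$q(V)$ is free, and the rest follows from linear ordinary differential
equations. Under $\partial_V\to e^\gamma\partial_V$, with $\gamma$ a
function on $S^2$, $\omega(0)$ changes by $d\gamma$.

A data set $\cD$ consists of such fields on $H^+$, together with a
solution of the Raychaudhuri equation on $H^-$ that has the same
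metric at the corner. The affine parameter $\rho$ on $H^-$ is
normalized by $g(\partial_\rho,\partial_V)=-1$ there. These data
determine a unique maximal vacuum development $(\cM,g)$, which contains
a future neighborhood of $H^+\cup H^-$ \cite{rendall,luk,ccw,cp}.

We will say that $\cD$ is \emph{complete} if $\cM$ admits a smooth
conformal completion $\hat\cM=\cM\cup\scri$, $\hat g=\Omega^2g$, with
space-like $\scri$, such that for every compact $K\subset\hat\cM$:
\begin{quote}
(a) $J^-(K)$ is compact; and,\\
(b) $J^+(K)$ is compact if $K$ does not meet $H^\pm$.
\end{quote}
In particular, every inextendible causal curve that leaves the
horizons then ends on $\scri$.

On a non-expanding horizon, $q$ and $\omega$ are independent of $V$.
Its \emph{geometry} is the pair $(q,d\omega)$, up to diffeomorphisms.
The Kerr-de Sitter horizon $b$ carries fields $(q_b,\omega_b)$ that
depend smoothly on $b$ and are invariant under $\partial_\varphi$. The
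metric $q_b$ is diagonal in the usual angles $(\vartheta,\varphi)$
and, with a suitable orientation of $\varphi$,
\be \label{AJ} A=\oint dA,\qquad
J=\frac{1}{8\pi}\oint\omega_b(\partial_\varphi)\,dA. \ee
If both $H^\pm$ are non-expanding with this geometry, uniqueness shows
that $\cM$ is the region $r\ge r_c$ of the Kerr-de Sitter solution. It
is complete: $r$ is a time function there, $r=\infty$ is a smooth
$\scri$, and $dt/dr=O(r^{-2})$ along causal curves.\\

\noindent\textbf{Definition.} A \emph{transition} from $b_1$ to $b_2$
is the development of a complete data set for which: i) $H^-$ is
non-expanding, with the geometry of $b_1$; and, ii) beyond some
cross-section, $H^+$ is non-expanding, with the geometry of $b_2$.\\

Condition i) is the `no incoming radiation' condition of \cite{ab}, on
the part of the past horizon that enters the positivity arguments of
\cite{abk3,ab}. We will see in section \ref{s4.3} that a transition
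approaches the solution $b_1$ at one end of $\scri$ and $b_2$ at the
other, smoothly up to $\scri$. The total energy carried across $\scri$
is the difference of the charges at the two ends \cite{kl}, i.e.,
$E(b_1)-E(b_2)$.

\subsection{Results}
\label{s2.3}

\noindent\textbf{Theorem.} \emph{Let $b_1=(A_1,J_1)$ and
$b_2=(A_2,J_2)$ be any two points of $\cP$. There is a transition from
$b_1$ to $b_2$, other than a Kerr-de Sitter solution itself, if and
only if $A_2>A_1$. In that case there is one with
$\scri\cong\mathbb{R}\times S^2$.}\\

Necessity is the area theorem. Since $\partial_V\Psi$ vanishes for
large $V$, Eq. (\ref{ray}) gives
\be \label{area} \Psi(\infty)-\Psi(0)=
\frac12\int_0^\infty V\,|\sigma|^2\,\Psi\,dV \ee
along each generator. Hence $A_2\ge A_1$. Equality forces
$\sigma=\theta=0$ on $H^+$, so that the solution is Kerr-de Sitter.
Sufficiency occupies sections \ref{s3}--\ref{s5}. Let us first draw
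the consequences.\\

\noindent\textbf{Corollary 1.} \emph{Starting from any $b_1\in\cP$,
there are transitions in which the energy carried across $\scri$ is
arbitrarily negative. Starting from any non-extremal Schwarzschild-de
Sitter black hole, there is a transition to the field of a slowly
rotating black hole with strictly larger $E$ and $m$.}\\

\noindent\emph{Proof.} Fix $A_2\in(A_1,12\pi/\Lambda)$ and let
$J_2\to\infty$ in (\ref{E}). For the second statement, take $J_1=0$
and fix a small $J_2\ne0$. Then $E(A_1,J_2)>E(A_1,0)$, and the
inequality persists when the first $A_1$ is replaced by a slightly
larger $A_2$. Finally, $m_2\ge E(b_2)$ and $m_1=E(b_1)$. \qed

One might hope to restore positivity by normalizing the time
translation differently. The next result lists all the possibilities.\\

\noindent\textbf{Corollary 2.} \emph{A continuous function $F$ on
$\cP$ satisfies $F(b_2)\le F(b_1)$ in every transition if and only if
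it is a non-increasing function of $A$ alone. If in addition $F$
equals $m$ on Schwarzschild-de Sitter solutions, then $F$ is the
function $M$ of Eq. (\ref{M}).}\\

\noindent\emph{Proof.} By the theorem, such an $F$ satisfies
$F(A',J')\le F(A,J)$ for all $A'>A$ and all $J,J'$. Let $A'\to A$, and
then exchange $J$ and $J'$. It follows that $F$ is independent of $J$
and non-increasing in $A$. The converse follows from (\ref{area}), and
$M$ is decreasing on $\cP$. \qed

It is easy to see why the linear theory misses this effect. By
(\ref{E}), the angular velocity of the horizon is
\be \frac{\partial E}{\partial J}\Big|_A=
\frac{J}{E}\Big(\frac1{R^2}-\frac1{\ell^2}\Big). \ee
It vanishes on non-rotating backgrounds. There, the energy flux at
quadratic order is a positive multiple of the increase in area. In the
full theory, waves can change $J$ at an arbitrarily small cost in
area, and the last term in (\ref{E}) takes over.

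\section{A Pulse on the Horizon}
\label{s3}

Our first task is to solve the constraints (\ref{con}) so as to
produce a small change in $(A,J)$, with Kerr-de Sitter geometry
\emph{exactly} at both ends. Because $H^+$ is an event horizon, we
will integrate from the future to the past. From now on, all fields
are taken to be invariant under $\varphi\to\varphi+\pi$. This will
allow us to treat $J=0$ and $J\ne0$ together.

\subsection{Matching the geometry}
\label{s3.1}

Fix a compact segment $\mathcal{S}\subset\cP$ and an even integer
$p\ge2$. Let $w(V)$ be a smooth complex function supported in $(1,2)$,
such as a real bump function times $e^{iV}$, for which
\be c_0:=\frac{\int\mathrm{Im}(\dot w\bar w)\,dV}
{8\pi\int V|\dot w|^2\,dV}>0 , \ee
where the dot denotes $\partial_V$. Let $\zeta_\pm(\vartheta)$ be
non-zero smooth functions with disjoint, compact supports in
$(0,\pi)$. Define
\be h_\pm=\mathrm{Re}\big(w\,e^{\pm ip\varphi}\big)\,T_\pm,\qquad
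T_\pm=\zeta_\pm\,(d\vartheta\otimes d\varphi+d\varphi\otimes d\vartheta).
\ee
These tensors are trace-free with respect to every $q_b$. They
describe two pulses with opposite senses of rotation.

We prescribe two amplitudes $\ve=(\ve_+,\ve_-)$, and a smooth
\emph{final state} $z=(q_f,\theta_f,\omega_f)$ at $V=3$, close to
$z_b=(q_b,0,\omega_b)$ for some $b\in\mathcal{S}$. The unknowns are a
point $b'\in\cP$ and a vector field $X$ on $S^2$. We require $X$ to be
$L^2$-orthogonal to $\partial_\varphi$, and define a diffeomorphism
$\Phi_X(x)=\exp_xX(x)$, in both cases using the round metric. Let
$\eta(V)$ be a smooth function that equals $1$ for $V\le1$ and $0$ for
$V\ge2$. On $[0,3]$, take the conformal class of $q(V)$ to be that of
\be \label{class} q_f+\eta(V)\,\big(\Phi_X^*q_{b'}-q_f\big)
+\ve_+h_++\ve_-h_- , \ee
and integrate (\ref{con}) backwards from $z$. Then $q(0)$ is conformal
to $\Phi_X^*q_{b'}$. The geometry at $V=0$ is therefore that of $b'$
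provided
\be \label{F} \mathcal{F}:=\Big(dA_{q(0)}-\Phi_X^*dA_{q_{b'}},\ \
d\omega(0)-\Phi_X^*d\omega_{b'}\Big)=0 . \ee

\noindent\textbf{Lemma 1.} \emph{For $\ve$ small and $z$ close to
$z_b$, uniformly in $b\in\mathcal{S}$, Eq. (\ref{F}) has a smooth
solution $(X,b')$. It depends continuously on $(\ve,z)$ in the
$C^\infty$ topology, and equals $(0,b)$ at $(\ve,z)=(0,z_b)$.}\\

\noindent\emph{Proof.} The differential equations (\ref{con}) are
solved generator by generator. So the first component of $\mathcal{F}$
is a smooth function of the 1-jet of $X$, and the second, of its
3-jet. Fix $k\ge3$ and $0<\alpha<1$. Then $\mathcal{F}$ is a smooth
map taking $X\in C^{k+1,\alpha}$ to a 2-form in $C^{k,\alpha}$ and a
2-form in $C^{k-2,\alpha}$ with zero integral. It depends smoothly on
$b'$, $\ve$ and $z\in C^{k,\alpha}$.

Let us linearize in $(X,b')$ at $(0,b)$, with $(\ve,z)=(0,z_b)$. Drop
the label $b$, denote the variation of $b'$ by $\beta$, and set
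$\delta q=\Lie_Xq+\partial_\beta q$. To first order, $\theta$ vanishes
and the area form does not change. Hence
$\chi=\frac12\dot\eta\,\delta q^{\rm TF}$, where TF denotes the
trace-free part, and $\delta\omega(0)=-\frac12\dv\delta q^{\rm TF}$.
Thus
\be \label{lin} \delta\mathcal{F}=
-\Big(\tfrac12(\mathrm{tr}\,\delta q)\,dA,\ \ d\nu\Big),\qquad
\nu=\tfrac12\dv\delta q^{\rm TF}+\Lie_X\omega+\partial_\beta\omega. \ee

This operator has index zero. To see this, write
$X=\nabla f_1+\star\nabla f_2$, where $f_1,f_2$ have zero mean, and use
the identity $\dv(\Lie_Xq)^{\rm TF}=\nabla^2X+\kappa X$, with $\kappa$
the Gauss curvature. Up to compact terms and non-zero constants,
(\ref{lin}) maps $(f_1,f_2)$ to $(\nabla^2f_1,\nabla^4f_2)$. This is an
isomorphism onto pairs of functions with zero mean. The domain has one
linear constraint on $X$ and two extra parameters $\beta$. The target
has one extra dimension, the integral of the first component. So the
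index is $-1+2-1=0$.

It is also injective. Suppose $\delta\mathcal{F}=0$. The first
component gives $\Lie_XdA+\partial_\beta dA=0$, whose integral is
$\partial_\beta A=0$. The second says that $\nu$ is exact, so that
$\oint\nu(Y)\,dA=0$ for every divergence-free $Y$. Take
$Y=\partial_\varphi$. The first term in $\nu$ does not contribute,
because $\partial_\varphi$ is a Killing field. Using the first
component and (\ref{AJ}), the other two terms give
\[ 0=8\pi\,\partial_\beta J+\oint\omega([\partial_\varphi,X])\,dA. \]
The last integral vanishes because $\omega$ and $dA$ are axisymmetric.
Hence $\beta=0$, and $X$ is divergence-free. Now take $Y=X$. Since
$(\Lie_X\omega)(X)=X(\omega(X))$ integrates to zero, we obtain
$\oint|\Lie_Xq|^2dA=0$. So $X$ is a Killing field. The only Killing
fields invariant under $\varphi\to\varphi+\pi$ are the multiples of
$\partial_\varphi$, even if $q$ is round. Therefore $X=0$.

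The implicit function theorem now yields $(X,b')$, uniformly on the
compact set $\mathcal{S}$. Finally, apply the round Laplacian to the
first equation in (\ref{F}). We obtain a third order system for $X$.
It is elliptic, because its symbol is close to one whose components
are non-zero multiples of $\xi\cdot X$ and $\xi\wedge X$. The Schauder
estimates give smoothness, and continuity in $C^\infty$. \qed

\subsection{Area and angular momentum}
\label{s3.2}

It is convenient to trade the amplitudes, taken to be non-negative,
for
\be s_\pm=\frac{\ve_\pm^2}{8}\,\oint|T_\pm|^2dA\int V|\dot w|^2dV , \ee
where the norm and area form are those of $q_b$.\\

\noindent\textbf{Lemma 2.} \emph{For $z=z_b$ we have, uniformly in
$b\in\mathcal{S}$,}
\be \label{step} b-b'=Ls+O(|s|^{3/2}),\qquad
Ls:=\big(s_++s_-,\ c_0\,p\,(s_+-s_-)\big). \ee

\noindent\emph{Proof.} To first order in $\ve$, the pulses do not
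change the area form. They change $\omega(0)$ by
$\frac12\dv\sum\ve_\pm\int\dot h_\pm\,dV$, which vanishes. So $X$ and
$b'-b$ are $O(\ve^2)$, and $q(V)=q_b+\sum\ve_\pm h_\pm+O(\ve^2)$.

By (\ref{con}), the area of the cross-sections satisfies
$\ddot A=\oint(\theta^2-|\chi|^2)\,dA$. Since $\dot A(3)=0$,
\[ A(3)-A(0)=\int_0^3V\oint(|\chi|^2-\theta^2)\,dA\,dV
=s_++s_-+O(\ve^3). \]
Here we used the fact that the average of $|\dot h_\pm|^2$ over
$\varphi$ is $\frac12|\dot w|^2|T_\pm|^2$.

Next, set $j(V)=\frac1{8\pi}\oint\omega(\partial_\varphi)\,dA$. The
second constraint gives
\[ 8\pi\,\frac{dj}{dV}=\frac12\oint(\chi-\theta q)\cdot
\Lie_{\partial_\varphi}q\ dA
=\frac14\sum\ve_\pm^2\oint\dot h_\pm\cdot
\Lie_{\partial_\varphi}h_\pm\,dA+O(\ve^3). \]
The last integrand has $\varphi$-average
$\pm\frac p2\,\mathrm{Im}(\dot w\bar w)|T_\pm|^2$. Hence
$j(3)-j(0)=c_0p\,(s_+-s_-)+O(\ve^3)$.

Clearly $j(3)=J(b)$, and it remains to identify $j(0)$. By (\ref{F}),
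$\omega(0)=\Phi_X^*\omega_{b'}+d\gamma$, with $d\gamma=O(\ve^2)$. The
terms in $8\pi j(0)$ that are linear in $X$ and $\gamma$ are the
integrals of $\omega_{b'}([\partial_\varphi,X])$ and
$\partial_\varphi\gamma$ against $dA_{q_{b'}}$. Both vanish by
axisymmetry. So $j(0)=J(b')+O(\ve^4)$. \qed

To summarize, a weak pulse joins two exact Kerr-de Sitter horizon
geometries, and the ratio of the change in $J$ to the change in $A$
can be made as large as we please, with either sign, by increasing
$p$.

\section{From the Horizon to Infinity}
\label{s4}

We now have to show that data built from many pulses evolve all the
way to $\scri$. The horizon is infinitely long and the total change is
large, so we cannot perturb around any one background. The way out is
that the rescaling
\be \label{boost} V\to V/\mu,\qquad \rho\to\mu\rho \ee
only relabels the data. For large $\mu$, it stretches the transverse
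direction, and the radiation that has already crossed $H^+$ is
red-shifted away. Each stage of the evolution then looks like a
solution that we already control. In Kerr-de Sitter space-time,
(\ref{boost}) is the flow of the Killing field that generates the
horizons.

\subsection{Cauchy stability}
\label{s4.1}

The only analytic input we need is the following form of a standard
result.\\

\noindent\textbf{Lemma 3.} \emph{Let $\cD$ be complete, and let data
sets $\cD_n$ converge to $\cD$ smoothly on compact subsets of $H^\pm$.
(Their domains need only exhaust $H^\pm$.) Extend $(\hat g,\Omega)$
slightly beyond $\scri$, and let $K\subset\hat\cM$ be compact. Then
for large $n$ there are fields $(\hat g_n,\Omega_n)$ on a fixed
neighborhood of $J^-(K)$, converging smoothly to $(\hat g,\Omega)$,
such that $\Omega_n^{-2}\hat g_n$ is part of the development of
$\cD_n$ wherever $\Omega_n>0$.}\\

\noindent\emph{Proof.} Suppose first that $K\subset\cM$, and use the
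wave map gauge with target $g$. In this gauge, the metric and all its
transverse derivatives on $H^\pm$ are obtained from the data by
integrating ordinary differential equations along the generators
\cite{rendall,cp}. These equations have a solution for $\cD$. So, on
the relevant compact part of $H^\pm$, they have solutions for $\cD_n$
that converge to it.

Following Rendall \cite{rendall}, extend $g$ smoothly to the past of
$H^\pm$ and choose metrics $g_n^0\to g$ with these Taylor series on
$H^\pm$. To the future of $H^\pm$, they satisfy the reduced Einstein
equations up to errors that tend to zero smoothly and vanish to
infinite order on $H^\pm$. Extend the errors by zero to the past. This
leaves an ordinary Cauchy problem for $g_n-g_n^0$, with zero data and a
small, smooth source. By Cauchy stability for quasi-linear wave
equations, it has a solution on a neighborhood of the compact set
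$J^-(K)$, and $g_n\to g$. The gauge condition propagates, so $g_n$ is a
vacuum metric.

If $K$ meets $\scri$, use this argument up to a space-like surface
$\Omega={\rm const}$ close to $\scri$. From there, evolve with
Friedrich's conformal field equations \cite{hf}, in the gauge of the
reference solution. They form a symmetric hyperbolic system that is
regular at $\Omega=0$, and Cauchy stability applies once more. \qed

\subsection{Well separated bursts}
\label{s4.2}

By a \emph{profile} we mean a solution $P=(q(V),\omega(V))$ of
(\ref{con}) on $[0,\infty)$ with three properties. Its shear has
compact support in $(0,\infty)$; it is constant for large $V$; and its
initial and final pairs $(q,d\omega)$ are Kerr-de Sitter geometries.
Together with a non-expanding $H^-$, a profile defines a data set. If
this set is complete we call the profile complete, and its development
is then a transition. Constant profiles are complete, and so are
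rescalings of complete profiles.\\

\noindent\textbf{Proposition.} \emph{Let $Q$ and $P'$ be complete
profiles, with $Q$ constant for $V\ge3$ and $Q(3)=P'(0)$. Let $P_n'$ be
profiles that converge smoothly to $P'$ and are all constant beyond
some fixed $V_1>0$. Let $\lambda_n\to\infty$, and let $P_n$ be profiles
such that}
\be P_n\to Q\ \ \hbox{\emph{smoothly on }}[0,3],\qquad
P_n(V)=P_n'(V/\lambda_n)\ \ \hbox{\emph{for }}V\ge3. \ee
\emph{Then, for all large $n$, $P_n$ is complete, with
$\scri\cong\mathbb{R}\times S^2$.}\\

\noindent\emph{Proof.} Let $\cM_n$ be the development of $P_n$. We
proceed in four steps.\medskip

\emph{1. Limits at every scale.} A cross-section $V=v$ of $H^+$
defines a new data set. It consists of the part $V\ge v$ of $H^+$,
together with a short piece of the other future null hypersurface
issuing from that cross-section. Its development is part of $\cM_n$.
Indeed, it joins smoothly to the past of this short piece, since the
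transport equations determine all derivatives there, and the union is
a development of $P_n$.

Let $\mu_n$ be any positive numbers. We claim that, along a
subsequence, one can choose $v_n$ with $v_n/\mu_n\to0$ such that the
data based at $V=v_n$, rescaled by $\mu_n$, converge to those of a
complete profile. There are three cases.

(i) If $\mu_n\to\mu\in[0,\infty)$, take $v_n=0$. The rescaled profiles
$P_n(\mu_nV)$ converge to $Q(\mu V)$ on compact sets.

(ii) If $\mu_n\to\infty$ and $\mu_n/\lambda_n\to\mu\in[0,\infty)$, take
$v_n=3$. By (i) and Lemma 3, the metrics of $\cM_n$ converge near this
cross-section. So the metrics $\underline q_n(\rho)$ on the transverse
null hypersurface converge on a fixed interval $0\le\rho\le\rho_0$.
After rescaling they become $\underline q_n(\rho/\mu_n)$, with
$0\le\rho\le\mu_n\rho_0$, and converge to a \emph{constant} on compact
sets. On $H^+$ the rescaled data are $P_n'((3+\mu_nV)/\lambda_n)$, and
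converge to $P'(\mu V)$.

(iii) If $\mu_n/\lambda_n\to\infty$, take $v_n=V_1\lambda_n$. By (ii)
and Lemma 3, the metrics converge near this cross-section in the scale
$\lambda_n$. The further rescaling by $\mu_n/\lambda_n$ again makes the
transverse data constant in the limit. The limiting profile is the
constant $P'(V_1)$.

In each case, Lemma 3 applies to the rescaled sequence.\medskip

\emph{2. A uniform strip along the horizons.} From each cross-section
of $H^+$, emit the future null normal geodesics transverse to $H^+$.
Normalize their affine parameter $\rho$ by
$g(\partial_\rho,\partial_V)=-1$. This defines Gaussian null
coordinates $(\rho,V,x)$, in which $H^+$ is $\rho=0$, $H^-$ is $V=0$,
and
\be g^{VV}=0,\qquad g^{\rho V}=-1,\qquad g^{\rho\rho}=O(\rho^2). \ee
The last relation holds because $V$ is affine on $H^+$. The quantities
$\rho V$ and $g^{\rho\rho}/\rho^2$ are invariant under (\ref{boost}).

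We claim that there is a $\delta>0$ such that, for all large $n$, the
coordinate map is defined and is a local diffeomorphism on
$W=\{\rho V\le\delta\}$, and
\be \label{strip} |g^{\rho\rho}|\le\rho^2/(2\delta)\quad\hbox{on }W. \ee
If not, then along a subsequence this would fail, with $\delta_n\to0$,
at points with $V=\mu_n>0$. (On $H^-$ the map is regular because $H^-$
is non-expanding, and the bound follows by continuity.) After
rescaling by $\mu_n$, these points have $V=1$ and $\rho\to0$. But by
step 1 the metrics converge smoothly near that cross-section. This is
a contradiction.

Give $W$ the pulled back metric. The function $V$ is non-decreasing
along future directed causal curves. By (\ref{strip}), $\rho V$ and
$V/(2\delta)-1/\rho$ have time-like gradients off the horizons, and
increase along such curves. Consequently, within $W$, the causal past
of a point $(\rho_0,V_0)$ off the horizons satisfies
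\be V\le V_0,\qquad\rho\le2\rho_0, \ee
and its causal future satisfies
\be V_0\le V\le2\delta/\rho_0,\qquad \rho\le\delta/V_0 . \ee
Both sets are compact. It follows that $W$ is a globally hyperbolic
development of the data, and so embeds in $\cM_n$ as a past set.
Moreover, every inextendible causal curve that leaves the horizons
crosses the space-like cylinder $\Sigma=\{\rho V=\delta\}$, exactly
once.\medskip

\emph{3. The future of the cylinder.} Set
$\Sigma_\mu=\Sigma\cap\{\mu\le V\le2\mu\}$. We claim that, for large
$n$ and \emph{every} $\mu>0$, a neighborhood of $J^+(\Sigma_\mu)$ has a
smooth conformal extension with space-like boundary, in which
$J^+(\Sigma_\mu)$ has compact closure. Suppose this fails for some
$\mu_n$, along a subsequence. Rescale by $\mu_n$ and pass to a complete
limit as in step 1. The sets $\Sigma_{\mu_n}$ converge to a compact set
$K$ that does not meet the horizons. By property (b), $J^+(K)$ is
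compact in the completed limit. Apply Lemma 3 to a compact neighborhood
of $J^+(K)$. By the limit curve lemma, for large $n$ all future
directed causal curves from $\Sigma_{\mu_n}$ stay in this neighborhood
until they reach $\Omega_n=0$. This is again a contradiction.\medskip

\emph{4. Patching.} The extensions of step 3 agree on overlaps. To see
this, take a congruence of null geodesics that reaches the boundary
without caustics in one extension, and let $\tau$ be its physical
affine parameter. In any of the extensions, the vacuum equations give
$\Omega''=-\frac12\hat R_{ab}\hat k^a\hat k^b\,\Omega$ along a null
geodesic of $\hat g$ with affine tangent $\hat k^a$. Thus $\Omega''=0$
at the boundary. The integral of $\Omega^{-2}$ that defines $\tau$ then
has no logarithmic term, and $1/\tau$ is smooth and vanishes simply
there. So $1/\tau$ and the labels of the geodesics form a boundary
chart in the first extension, which maps smoothly into the second. The
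roles of the two can be exchanged.

A partition of unity now gives a conformal completion of
$\cM_n=W\cup J^+(\Sigma)$. The flow of a time-like vector field
identifies $\scri$ with $\Sigma\cong\mathbb{R}\times S^2$. Property (b)
holds because the future of a compact set off the horizons lies in the
union of a compact part of $W$ and finitely many $J^+(\Sigma_\mu)$.
Property (a) holds because the past of a small neighborhood of a point
of $\scri$ passes through a compact piece of a nearby space-like
surface, and compact subsets of $\cM_n$ have compact pasts. \qed

\subsection{The two ends of $\scri$}
\label{s4.3}

The argument of step 1 also applies to a single, fixed transition.
Rescale its data by $\mu\to0$. As in case (i), they converge to the
Kerr-de Sitter data $b_1$. Next, base the data at a cross-section
beyond which $H^+$ is non-expanding, and rescale by $\mu\to\infty$. As
in case (iii), they converge to the Kerr-de Sitter data $b_2$. By Lemma
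3, in both limits $(\hat g,\Omega)$ converges smoothly on compact
subsets of the completed Kerr-de Sitter region, up to and including
$\scri$. In particular, the conformal metric and the rescaled Weyl
tensor of $\scri$ approach those of $b_1$ and $b_2$ at its two ends.
So do the charges constructed from them, as asserted in section
\ref{s2.2}.

\section{Transitions of Arbitrary Size}
\label{s5}

We can now complete the proof of the theorem. Let $A_2>A_1$, and let
$\mathcal{S}$ be the segment from $b_1$ to $b_2$. It lies in $\cP$,
which is convex. Choose the even integer $p$ so that
\be \label{p} c_0\,p\,(A_2-A_1)\ge2\,|J_2-J_1| . \ee

First, single pulses are complete, uniformly along $\mathcal{S}$. Let
$Q_{b,s}$ be the profile given by Lemma 1 for $z=z_b$, continued as a
constant for $V\ge3$. There is an $s_0>0$ such that $Q_{b,s}$ is
complete whenever $b\in\mathcal{S}$ and $|s|\le s_0$. Otherwise there
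would be incomplete ones with $b_n\to b$ and $s_n\to0$. This
contradicts the proposition, applied with $Q$ and $P'$ equal to the
constant profile of $b$, and $P_n'$ equal to that of $b_n$.

Next, divide $\mathcal{S}$ into $N$ equal steps $e=(b_2-b_1)/N$, and
set $e_A=(A_2-A_1)/N$. By (\ref{p}), both components of
$s^*=L^{-1}e$ lie between $e_A/4$ and $3e_A/4$. Therefore the square
\be B=\{\,|s_\pm-s^*_\pm|\le e_A/8\,\} \ee
lies in the positive quadrant. Fix $N$ so large that $|s|\le s_0$ on
$B$, and that $L^{-1}$ of the error in (\ref{step}) has components at
most $e_A/16$ on $B$. This is possible because the error is
$O(N^{-3/2})$.

We now work backwards from $b_2$. Set $b^{(i)}=b_2-i\,e$, for
$i=0,\dots,N$. We will show by induction that there is a complete
profile $P'$ with final geometry $b_2$ and with
$P'(0)=(q_b,\omega_b)$, where $b=b^{(i)}$. For $i=0$, take the constant
profile.

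Suppose $P'$ has been found for some $i<N$, and let
$\lambda_n\to\infty$. Let $z_n$ be the state $(q,\theta,\omega)$ of the
stretched profile $P'(V/\lambda_n)$ at $V=3$. Then $z_n\to z_b$
smoothly; note that the expansion acquires a factor $1/\lambda_n$. By
Lemma 1, $b'(s,z_n)\to b'(s,z_b)$ uniformly for $s\in B$. So, for large
$n$, the continuous map
\be s\ \mapsto\ s^*-L^{-1}\big(b-b'(s,z_n)-Ls\big) \ee
takes $B$ into itself. By Brouwer's theorem it has a fixed point
$s_n$, and for this value $b'(s_n,z_n)=b-e=b^{(i+1)}$ exactly.

Define $P_n$ to be the corresponding solution of Lemma 1 on $[0,3]$,
and $P'(V/\lambda_n)$ for $V\ge3$. Near $V=3$ both pieces are
shear-free, and they solve the same ordinary differential equations
with the same data. So $P_n$ is a smooth profile from $b^{(i+1)}$ to
$b_2$. Along a subsequence, $s_n\to s\in B$, and then $P_n\to Q_{b,s}$
smoothly on $[0,3]$. Since $Q_{b,s}$ is complete, the proposition shows
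that $P_n$ is complete for some large $n$.

Its initial values differ from $(q_{b'},\omega_{b'})$, with
$b'=b^{(i+1)}$, by a diffeomorphism and an exact 1-form. Remove the
first by relabeling the generators, and the second by rescaling the
affine parameter with a positive function on $S^2$. These operations
preserve the symmetry $\varphi\to\varphi+\pi$ and the properties that
define a profile, and they do not change the space-time. This
completes the induction. For $i=N$ we obtain a transition from $b_1$
to $b_2$, with $\scri\cong\mathbb{R}\times S^2$. \qed

\section{Epilogue}
\label{s6}

The question raised in \cite{aa} was whether gravitational waves carry
positive energy in the full theory when $\Lambda>0$. For the standard
energy $E$, the absence of incoming radiation does not ensure it.
There is nonetheless a mass that can only decrease, namely $M$, and
Eq. (\ref{area}) expresses its loss in terms of the shear of the
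horizon. This function of the area has been used as a horizon mass
before \cite{mkni,ab}. We now see that it is forced on us. Any
proposal for a Bondi mass, whether defined at $\scri$, on light cones
or on the horizon, must reduce to $M$ on Kerr-de Sitter end states if
it depends continuously on those states, has the usual value when
$J=0$, and obeys a mass loss law whenever $H^-$ is non-expanding.

The distinction disappears in the asymptotically flat limit. By
(\ref{E}), $E^2-M^2=2MJ^2/R^3$, which tends to zero as
$\ell\to\infty$ at fixed $E$ and $J$. For astrophysical sources the
difference is entirely negligible. Its importance is conceptual: it
shows that a positivity proof in the full theory cannot be based on
the standard energy and this boundary condition alone.

Our solutions cover the region that determines the flux across
$\scri$. We have not extended them inward to a source, or to the past
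half of the past horizon. A given source may well be subject to
further restrictions; a black hole, for instance, must also obey its
own area law. Which of these transitions can be driven by matter
satisfying an energy condition remains an open question.

\begin{thebibliography}{99}

\bibitem{aa} A. Ashtekar, \emph{The last 50 years of general
    relativity \& gravitation: From GR3 to GR20 Warsaw conferences},
    \texttt{arXiv:1312.6425}.
\bibitem{abk1} A. Ashtekar, B. Bonga and A. Kesavan, \emph{Asymptotics
    with a positive cosmological constant: I. Basic framework}, Class.
    Quant. Grav. 32, 025004 (2015).
\bibitem{abk3} A. Ashtekar, B. Bonga and A. Kesavan, \emph{Asymptotics
    with a positive cosmological constant: III. The quadrupole
    formula}, \texttt{arXiv:1510.05593}.
\bibitem{bbp} B. Bonga, C. Bunster and A. P\'erez, \emph{Gravitational
    radiation with $\Lambda>0$}, \texttt{arXiv:2306.08029}.
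\bibitem{ds} D. Dobkowski-Ry{\l}ko and A. Szereszewski, \emph{Exact
    equivalence of mass-quadrupole energy fluxes on the cosmological
    horizon and at future infinity}, \texttt{arXiv:2612.31373}.
\bibitem{ab} A. Ashtekar and S. Bahrami, \emph{Asymptotics with a
    positive cosmological constant: IV. The `no-incoming radiation'
    condition}, \texttt{arXiv:1904.02822}.
\bibitem{kl} M. Kolanowski and J. Lewandowski, \emph{Hamiltonian
    charges in the asymptotically de Sitter spacetimes},
    \texttt{arXiv:2103.14674}.
\bibitem{fs} G. Fournodavlos and V. Schlue, \emph{Stability of the
    expanding region of Kerr de Sitter spacetimes},
    \texttt{arXiv:2408.02596}.
\bibitem{hv} P. Hintz and A. Vasy, \emph{Stability of the expanding
    region of Kerr-de Sitter spacetimes and smoothness at the
    conformal boundary}, \texttt{arXiv:2409.15460}.
\bibitem{gh} G. W. Gibbons and S. W. Hawking, \emph{Cosmological event
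    horizons, thermodynamics, and particle creation}, Phys. Rev. D 15,
    2738 (1977).
\bibitem{mkni} K. Maeda, T. Koike, M. Narita and A. Ishibashi,
    \emph{Upper bound for entropy in asymptotically de Sitter
    space-time}, \texttt{arXiv:gr-qc/9712029}.
\bibitem{tm} T. Tachizawa and K. Maeda, \emph{Superradiance in the
    Kerr-de Sitter space-time}, Phys. Lett. A 172, 325 (1993).
\bibitem{dc} D. Christodoulou, \emph{Reversible and irreversible
    transformations in black-hole physics}, Phys. Rev. Lett. 25, 1596
    (1970).
\bibitem{cr} S. Czimek and I. Rodnianski, \emph{Obstruction-free
    gluing for the Einstein equations}, \texttt{arXiv:2210.09663}.
\bibitem{ku} C. Kehle and R. Unger, \emph{Event horizon gluing and
    black hole formation in vacuum: the very slowly rotating case},
    \texttt{arXiv:2304.08455}.
\bibitem{cz} S. Czimek, \emph{Characteristic gluing to extremal Kerr
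    horizons and the third law of black hole thermodynamics in
    vacuum}, \texttt{arXiv:2610.35836}.
\bibitem{cs} J. Corvino and R. Schoen, \emph{On the asymptotics for
    the vacuum Einstein constraint equations}, J. Diff. Geom. 73, 185
    (2006).
\bibitem{schlue} V. Schlue, \emph{Global results for linear waves on
    expanding Kerr and Schwarzschild de Sitter cosmologies},
    \texttt{arXiv:1207.6055}.
\bibitem{hf} H. Friedrich, \emph{On the existence of $n$-geodesically
    complete or future complete solutions of Einstein's field
    equations with smooth asymptotic structure}, Commun. Math. Phys.
    107, 587 (1986).
\bibitem{cck} M. M. Caldarelli, G. Cognola and D. Klemm,
    \emph{Thermodynamics of Kerr-Newman-AdS black holes and conformal
    field theories}, Class. Quant. Grav. 17, 399 (2000).
\bibitem{gj} E. Gourgoulhon and J. L. Jaramillo, \emph{A 3+1
    perspective on null hypersurfaces and isolated horizons}, Phys.
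    Rep. 423, 159 (2006).
\bibitem{rendall} A. D. Rendall, \emph{Reduction of the characteristic
    initial value problem to the Cauchy problem and its applications
    to the Einstein equations}, Proc. Roy. Soc. (London) A 427, 221
    (1990).
\bibitem{luk} J. Luk, \emph{On the local existence for the
    characteristic initial value problem in general relativity}, Int.
    Math. Res. Not. 2012, 4625 (2012).
\bibitem{ccw} A. Cabet, P. T. Chru\'sciel and R. Tagne Wafo, \emph{On
    the characteristic initial value problem for nonlinear symmetric
    hyperbolic systems, including Einstein equations},
    \texttt{arXiv:1406.3009}.
\bibitem{cp} P. T. Chru\'sciel and T.-T. Paetz, \emph{The many ways of
    the characteristic Cauchy problem}, Class. Quant. Grav. 29, 145006
    (2012).

\end{thebibliography}
\end{document}
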